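\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\qed}{\hfill$\Box$\medbreak}
\newenvironment{proof}{\noindent{\bf Proof: }}{\qed}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Small Maximal Independent Sets with Polynomial Delay\\
and Exact Graph Coloring in Subexponential Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the maximal independent sets of size at most $k$ in an
$n$-vertex graph can be listed with polynomial delay after $2^{o(n)}$
preprocessing time. Earlier algorithms took time governed by the worst
case number of such sets, and polynomial preprocessing would imply
$\mathrm{P}=\mathrm{NP}$. By the same method we compute the chromatic
number, an optimal coloring, and the whole chromatic polynomial in space
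$2^{o(n)}$ and time $O(2^{n-g(n)})$, where $g(n)=2^{(\log n)^{1/7}}$.
This improves both the $O(1.292^n)$ space and the $2^n n^{O(1)}$ time of
Bj\"orklund, Husfeldt, Kaski, and Koivisto (2011). Our algorithms are
deterministic, and build on the recent subexponential algorithms for
sparse counting problems.
\end{abstract}

\section{Introduction}

Exact algorithms for graph coloring have been tied to the listing of
independent sets since the work of Lawler~\cite{Law76}.
Eppstein~\cite{Epp03} proved that an $n$-vertex graph has at most
$3^{4k-n}4^{n-3k}$ maximal independent sets of size at most $k$, listed
them in time proportional to that bound, and deduced an algorithm for the
chromatic number with time about $2.4150^n$ and space $O(2^n)$.
Byskov~\cite{Bys04} found the tight bound for every $k$ and lowered the
time to $O(2.4023^n)$. Bj\"orklund, Husfeldt, and Koivisto~\cite{BHK09}
then reached time $2^n n^{O(1)}$, for the chromatic polynomial as well as
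the chromatic number, and with Kaski~\cite{BHKK11} they reduced the space
needed for this running time to $O(1.292^n)$. In polynomial space, Gaspers
and Lee~\cite{GL23} obtained time $O(2.2356^n)$. Bases below two have been
obtained for a fixed number of colors~\cite{Zam21,Pra26}, and under the
asymptotic rank conjecture~\cite{BCHKP24}.

The listing algorithms of Eppstein and Byskov are analyzed against the
largest possible output, and Eppstein asked for a running time that follows
the actual output instead. For maximal independent sets of unrestricted
size this is possible with polynomial delay~\cite{JYP88}, but with a size
limit even the first set is NP-hard to find. The coloring algorithm
of~\cite{BHK09} also needs the answers to many hard questions: it sums
$2^n$ terms, each of which counts the independent sets in an induced
subgraph. The recent refutations of the Exponential Time
Hypothesis~\cite{Ant26,Ope26}, generalized by Gaspers~\cite{Gas26}, answer
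any one question of either kind in time $2^{o(n)}$. Used directly, they
list small maximal independent sets in time $2^{o(n)}$ per set, and
compute the chromatic number in time $2^{n+o(n)}$.

In this paper, we show that the subexponential cost can be shared. A batch
of $2^{o(n)}$ related sparse counting problems can be solved in polynomial
time per problem, because the table of their answers is a sum of a constant
number of low rank matrices. To list small maximal independent sets, we
hash them into nearly equal buckets and compute power sums for all buckets
at once. This lists $N$ sets in time $2^{o(n)}+Nn^{O(1)}$, answering
Eppstein's question up to a polynomial factor and an additive term that
NP-hardness makes necessary. To count colorings, we evaluate the
inclusion--exclusion sum one batch at a time, so that the space is
subexponential. We also move the color classes of a fixed set of $t$
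vertices inside the counting problems. This removes those vertices from
the sum and saves a factor of $2^t$ in time, with $t$ larger than any
power of $\log n$.

\section{Preliminaries}

Throughout, $G$ is a graph with vertex set $V$, and $n=|V|$. We write
$\chi(G)$ for its chromatic number, $P(G,k)$ for the number of its proper
colorings with colors $1,\ldots,k$, and $N[v]$ for the set consisting of
$v$ and its neighbors. Logarithms are binary. Size parameters are assumed
to exceed a suitable constant, as smaller inputs can be solved by brute
force. We often use the bound
$\sum_{j\le d}\binom{n}{j}\le(en/d)^d$ for $0<d\le n$. All algorithms are
deterministic and run on a RAM with words of polynomial length. The
{\em delay} of a listing algorithm is the longest time it takes, after
preprocessing, to produce its next output or to halt. Circuits have
fan-in two, and their size includes their inputs.

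An {\em instance} over a commutative ring consists of Boolean variables
and {\em constraints}. A constraint reads some of the variables, and has a
table giving a ring element for each setting of them. Every variable is
read by some constraint. The {\em width} of a constraint is the number of
variables it reads, and the {\em total width} of the instance is the sum of
these numbers. The {\em value} of the instance is the sum, over all
assignments, of the product of the table entries selected. If some
variables are declared {\em open} and we sum only over the others, we
obtain a function of the open variables, which we say the instance
{\em represents}. For example, the function computed by a Boolean circuit
of size $s$ is represented by an instance of total width $O(s)$, with one
variable and one $0/1$ constraint per gate and a constraint requiring
output one.

The following is the only recent result on which our proofs depend.

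\begin{lemma}[Gaspers {\cite[Theorem 27 and Section 2.1]{Gas26}}]
\label{lem:ring}
The value of an instance with total width at most $L$ and constraint widths
at most $B\le L$ can be computed deterministically in
$2^{O(L/\sqrt{\log(2+L/B)})}$ operations. The algorithm does not depend on
the ring, which it accesses only by additions and multiplications starting
from $0$, $\pm1$, and the table entries.
\end{lemma}

In particular, some table entries may be indeterminates, and recording the
ring operations gives an arithmetic circuit for the value. We call an
instance {\em $L$-sparse} if its total width is $O(L)$ and each constraint
has width $O(L^{0.9})$, and we write
$$\lambda=L/\sqrt{\log L}.$$
For such instances the bound of Lemma~\ref{lem:ring} is $2^{O(\lambda)}$.
With $0/1$ tables, we obtain the exact number of satisfying assignments in
this time by working modulo a sufficiently large number $2^{O(L)}$.

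We also need two classical algebraic algorithms.

\begin{lemma}[Coppersmith \cite{Cop82}; see also \cite{Wil18}]
\label{lem:mm}
Over any field, the product of a $\nu\times d$ matrix and a $d\times\nu$
matrix, with $d\le\nu^{0.1}$, can be computed in
$\nu^2(\log\nu)^{O(1)}$ operations.
\end{lemma}

\begin{lemma}\label{lem:decode}
A set $S$ of at most $R$ nonzero elements of $\F_{2^d}$ can be recovered
from the sums $\sum_{\theta\in S}\theta^j$, $1\le j\le 2R$, in time
$R(d+\log R)^{O(1)}$.
\end{lemma}

\begin{proof}
The power sums form a linearly recurrent sequence with minimal polynomial
$\prod_{\theta\in S}(z-\theta)$, which the fast Euclidean algorithm finds
from $2R$ terms~\cite{GG13}. We factor it by Berlekamp's trace
method~\cite{Ber70}: for each element $\beta$ of a basis of $\F_{2^d}$ over
$\F_2$, split every current factor $g$ by its gcd with
$\sum_{i<d}(\beta z)^{2^i}\bmod g$. Any two roots are separated in one of
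these $d$ rounds, and fast polynomial arithmetic performs each round within
the stated time.
\end{proof}

\section{Counting in Batches}

Suppose the arguments of a function $f:\{0,1\}^m\to\F$ are divided into $K$
groups, so that an input is $a=(a_1,\ldots,a_K)$. Introduce an
indeterminate $y_{i,u}$ for each setting $u$ of each group $i$. The
{\em form} of $f$ is the polynomial
$$\sum_a f(a)\,y_{1,a_1}\cdots y_{K,a_K}.$$
Forms are exactly the polynomials that are {\em set-multilinear} on these
groups, meaning that each monomial has one indeterminate from each group.
We recover $f(a)$ by setting each $y_{i,a_i}$ to one and all other
indeterminates to zero. For functions on disjoint sets of groups, the form
of the product is the product of the forms. If an instance represents $f$,
and we add for each group a constraint with table $(y_{i,u})_u$, then the
value of the new instance is the form of $f$.

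The next lemma is a standard step in arithmetic
complexity~\cite{Hya79,NW97}.

\begin{lemma}\label{lem:split}
Given a circuit of size $s$ for a form on $K\ge2$ groups, we can write the
form, in $(3^Ks)^{O(1)}$ operations, as a sum of $O(3^Ks)$ products $gh$.
In each product, $g$ and $h$ are forms on complementary sets of between
$K/3$ and $2K/3$ groups, given by circuits of size $O(3^Ks)$.
\end{lemma}

\begin{proof}
For each gate and each set $S$ of groups, compute separately the part of
the gate's polynomial that is set-multilinear on $S$. For a product gate
this is a sum over the ways of dividing $S$ in two. We get a circuit of
size $O(3^Ks)$ in which every gate has a {\em type} $S$; the inputs of a
sum have its type, and the types of the inputs of a product partition its
type. After simplifying away the constant zero, either nothing remains or
every leaf has a type of size at most one.

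Walk down from the output, always to an input of largest type, until first
reaching a gate whose type $S$ has $|S|\le 2K/3$. Then $|S|\ge K/3$. Let
$g$ be the form computed there, and replace the gate by a new indeterminate
$y$. Only gates whose type contains $S$ can depend on $y$, so at most one
input of any product does. By induction over the gates, the output becomes
$yh+f'$, where $h$ is a form on the complement of $S$ and $f'$ is a form on
all the groups. The original form is $gh+f'$. We compute $h$ as the
difference between the outputs at $y=1$ and $y=0$. Setting $y=0$ and
simplifying gives a smaller typed circuit for $f'$, on which we repeat.
\end{proof}

We can now evaluate a whole batch of sparse instances. The last step of the
proof follows Williams's use of rectangular matrix
multiplication~\cite{Wil14}.

\begin{theorem}\label{thm:batch}
Let $f:\{0,1\}^m\to\F$ be the sum of the functions represented by
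$2^{O(\lambda)}$ given $L$-sparse instances, over a finite field whose
operations take time $L^{O(1)}$. There is a constant $\kappa$, depending
only on the constants hidden in these hypotheses, such that if
$\kappa\lambda\le m\le L$ then all $2^m$ values of $f$ can be computed in
time and space $2^mL^{O(1)}$.
\end{theorem}

\begin{proof}
Let $r$ be a large constant, to be chosen below. We use
Lemma~\ref{lem:ring} twice. The first use expresses $f$ through products
of functions of few variables, but different products divide the variables
differently. The second use leaves only a constant number of divisions.

First, divide the $m$ open variables evenly into $K=\lceil\sqrt m\,\rceil$
groups. Adding the constraints with indeterminate tables keeps each
instance $L$-sparse, so Lemma~\ref{lem:ring} gives a circuit of size
$2^{O(\lambda)}$ for the form of $f$. Apply Lemma~\ref{lem:split} to it,
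then to each resulting factor, and so on to depth
$\ell=\lceil2\log(2r)\rceil$, and multiply out. Since $\ell$ is constant
and $3^K=2^{O(\sqrt L)}$, this writes $f$ as a sum of $2^{O_r(\lambda)}$
terms. Each term is a product of $2^\ell$ functions whose sets of variables
partition the open variables, and whose forms have circuits of size
$2^{O_r(\lambda)}$. Each of these functions has at most
$(2/3)^\ell K^2\le m/r$ variables. We compute all their tables.

Second, divide the open variables evenly into $r$ new groups, the same for
every term. The factors of one term, together with $r$ constraints with
indeterminate tables, make an instance with total width $2m$ and constraint
widths at most $2m/r$. So the form of this term with respect to the new
groups has a circuit of size $2^{O(m/\sqrt{\log r})}$, with an absolute
constant in the exponent. Apply Lemma~\ref{lem:split} once to each of these
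circuits. We obtain
$$f(a)=\sum_{i=1}^{d} g_i(a|_{S_i})\,h_i(a|_{\overline{S_i}}),$$
where each $S_i$ is a union of new groups and has between $0.3m$ and $0.7m$
variables. The number $d$, the sizes of the circuits for $g_i$ and $h_i$,
and the time spent so far are all at most
$2^{c_r\lambda+cm/\sqrt{\log r}}$, where $c$ is an absolute constant and
$c_r$ depends on $r$. Choose $r$ so that $c/\sqrt{\log r}\le1/200$, and then
take $\kappa\ge200c_r$. All these quantities are now at most $2^{m/100}$.

Finally, tabulate every $g_i$ and $h_i$, in total time
$2^{0.72m}L^{O(1)}$. For each of the at most $2^r$ possible sets $S$, the
sum of the terms with $S_i=S$ is the product of a matrix with $2^{|S|}$
rows and a matrix with $2^{m-|S|}$ columns, with inner dimension at most
$2^{m/100}$. Let $\nu\ge2^{0.3m}$ be the smaller outer dimension. The
product splits into $2^m/\nu^2$ products to which Lemma~\ref{lem:mm}
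applies, so it takes time $2^mL^{O(1)}$. Adding the results for all $S$
gives the table of $f$.
\end{proof}

\section{Small Maximal Independent Sets}

To list solutions using Theorem~\ref{thm:batch}, we must spread them evenly
over the settings of the open variables. We use the linear size hashing
scheme of Ishai, Kushilevitz, Ostrovsky, and Sahai~\cite{IKOS08}, in a
version with large symbols that is easy to verify.

\begin{lemma}\label{lem:hash}
Let $n\le L$, and let $m\le L$ be a multiple of $b=\lceil L^{0.9}\rceil$.
There are functions $h_\rho:\{0,1\}^n\to\{0,1\}^m$, indexed by strings
$\rho$ of $O(L)$ bits, with $\Pr_\rho[h_\rho(x)=h_\rho(x')]=2^{-m}$ for
all $x\ne x'$. In time $2^{O(\lambda)}$ we can construct an $L$-sparse
instance with $0/1$ tables that represents the indicator of
$h_\rho(x)=a$, as a function of $(x,\rho,a)$.
\end{lemma}

\begin{proof}
Let $K=\lceil L/b\rceil=O(L^{0.1})$ and $\F=\F_{2^b}$, and regard $x$,
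padded with zeros, as a vector in $\F^K$. Take a superconcentrator with
$2K$ inputs, $2K$ outputs, and $O(K)$ edges~\cite{Val76,GG81}. This is a
directed acyclic graph in which any $j$ inputs are joined to any $j$
outputs by $j$ vertex-disjoint paths. Give each edge an indeterminate
weight, and let $Q_{uv}$ be the sum of the weight products of the paths
from input $v$ to output $u$. By Lindstr\"om's lemma~\cite{Lin73}, each
minor of $Q$ is a signed sum over systems of disjoint paths. Different
systems give different monomials, so every minor is a nonzero polynomial.
The product of all the minors has degree $2^{O(K)}$, less than $|\F|$, so
it is nonzero somewhere on a grid with $2^{O(K)}$ values per weight.
Exhaustive search finds such weights in time $2^{O(K^2)}$.

Let $Q'$ consist of the first $K$ columns of the resulting matrix, and
$Q''$ of its first $m/b\le K$ rows. For $\rho\in\F^{2K}$ put
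$$h_\rho(x)=Q''\,\mathrm{diag}(\rho)\,Q'x.$$
Any $K$ rows of $Q'$ are independent, so for $x\ne x'$ the vector
$Q'(x-x')$ has more than $K$ nonzero entries. The corresponding columns of
$Q''$ span $\F^{m/b}$, so $h_\rho(x)-h_\rho(x')$ is uniformly distributed.
Following the edges of the graph, we compute $h_\rho(x)$ with $O(K)$ field
operations. Each needs $b$ new variables and one constraint of width at
most $3b$.
\end{proof}

\begin{figure}[t]
\begin{tabbing}
void listSolutions (circuit $C$) \\
\{ \quad \= \\
\> for (each lexicographic interval holding the next $4^m$ solutions
of $C$) \\
\> \{ \quad \= \\
\> \> find $\rho$ so that no bucket of $h_\rho$ has more than $2^{m+1}$
of them; \\
\> \> for ($j=1$; $j\le 2^{m+2}$; $j$++) \\
\> \> \qquad compute the $j$th power sums of all $2^m$ buckets in one
batch; \\
\> \> recover each bucket from its power sums; \\
\> \> sort the solutions and queue them for output; \\
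\> \} \\
\}
\end{tabbing}
\caption{Listing the inputs accepted by a circuit.}
\label{fig:list}
\end{figure}

\begin{theorem}\label{thm:list}
The inputs accepted by a Boolean circuit of size $L$ can be listed in
lexicographic order with delay $L^{O(1)}$, using preprocessing time and
total space $2^{O(L/\sqrt{\log L})}$.
\end{theorem}

\begin{proof}
Let the circuit have $n\le L$ inputs. Let $m$ be the least multiple of $b$
that is at least $\kappa\lambda$, for a sufficiently large constant
$\kappa$. The instances below are $L$-sparse with constants that do not
depend on $\kappa$. We may therefore assume that Theorem~\ref{thm:batch}
applies, and that building an instance or counting its satisfying
assignments takes time at most $2^m$. The algorithm is outlined in
Figure~\ref{fig:list}.

A comparison with a fixed string needs $O(n)$ gates, so we can count the
solutions in any lexicographic interval. By binary search we find the
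interval containing the next $4^m$ solutions, or all remaining solutions
if there are fewer. Let $\Sigma$ be the set of solutions in this interval,
and $M=|\Sigma|\le4^m$.

For a seed $\rho$, let $n_a$ be the number of $x\in\Sigma$ with
$h_\rho(x)=a$. The number of ordered pairs from $\Sigma$ with equal hash
values is $\sum_a n_a^2$, and its mean over $\rho$ is at most $M+M^2/2^m$.
Using two copies of the circuit and of the instance from
Lemma~\ref{lem:hash}, we can count these pairs, summed over all seeds with
a given prefix. Fix the bits of $\rho$ in turn, always choosing the smaller
count. The final seed is no worse than average, so
$$\sum_a\Bigl(n_a-\frac{M}{2^m}\Bigr)^2=\sum_a n_a^2-\frac{M^2}{2^m}\le M.$$
Hence every bucket has $n_a\le M/2^m+\sqrt M\le 2^{m+1}$.

We recover the buckets as in the sparse interpolation of Ben-Or and
Tiwari~\cite{BT88}. Let $\pi_1,\ldots,\pi_n$ be the first $n$ irreducible
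polynomials in $\F_2[\xi]$. Let $d$ be the least number of the form
$2\cdot3^i$ exceeding the sum of their degrees, and work in the field
$\F_{2^d}=\F_2[\xi]/(\xi^d+\xi^{d/2}+1)$. The element
$\theta(x)=\prod_i\pi_i^{x_i}$ is nonzero, and trial division recovers $x$
from it. For each $j$, the function
$$f_j(a)=\sum_{x\in\Sigma,\ h_\rho(x)=a}\theta(x)^j$$
is represented by an $L$-sparse instance: combine the circuit, the
comparisons, the hash function, and for each $i$ a constraint with value
$\pi_i^{jx_i}$. By Theorem~\ref{thm:batch} we tabulate
$f_1,\ldots,f_{2^{m+2}}$ in total time $4^mL^{O(1)}$. Within the same time
we apply Lemma~\ref{lem:decode} to every bucket and sort the results.

Thus each interval takes at most $4^mq(L)$ steps, for a fixed polynomial
$q$. In preprocessing we count all solutions and handle the first interval.
While working on each later interval, we output one solution of the
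preceding one every $q(L)$ steps. Only the last interval can hold fewer
than $4^m$ solutions, so the supply does not run out early. Space is reused
from one interval to the next.
\end{proof}

A dense graph does not directly give a small circuit. We correct this with
two known branching rules, those of Kleitman and Winston~\cite{KW82} and of
Schuler~\cite{Sch05}.

\begin{lemma}\label{lem:branch}
For any integer $\Delta\ge2$ we can list at most $(e\Delta)^{n/\Delta}$
pairs $(F,C)$ of disjoint vertex sets, in polynomial time per pair, with
the following properties. No edge joins $F$ to $F\cup C$; the graph $G[C]$
has maximum degree less than $\Delta$; and each independent set $I$
satisfies $F\subseteq I\subseteq F\cup C$ for exactly one pair.
\end{lemma}

\begin{proof}
Start from $(\emptyset,V)$. While some $v\in C$ has at least $\Delta$
neighbors in $C$, branch: either delete $v$ from $C$, or add $v$ to $F$ and
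delete $N[v]$ from $C$. A path in the search tree has at most $n$ steps, of
which at most $n/\Delta$ are of the second kind, and the positions of those
steps determine its leaf.
\end{proof}

\begin{theorem}\label{thm:mis}
For any $n$-vertex graph and any $k$, the maximal independent sets of size
at most $k$ can be listed in lexicographic order with delay $n^{O(1)}$,
using preprocessing time and total space
$2^{O(n\log\log n/(\log n)^{1/4})}$.
\end{theorem}

\begin{proof}
Let $\Delta=\lceil(\log n)^{1/4}\rceil$. An independent set $I$ is maximal
exactly when it meets every $N[v]$. We partition the sets meeting every
$N[v]$ as follows. Keep a set $Z$ of forbidden vertices, initially empty,
and consider the vertices $v$ in turn.

\begin{itemize}
\item If $|N[v]\setminus Z|\le\Delta$, require $I$ to meet
$N[v]\setminus Z$, and pass to the next vertex.

\item Otherwise, choose $\Delta$ vertices of $N[v]\setminus Z$ and branch.
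Either require $I$ to contain at least one of them and pass to the next
vertex, or add them all to $Z$ and consider $v$ again.
\end{itemize}

A path in this search tree has at most $2n$ branching steps, of which at
most $n/\Delta$ enlarge $Z$. So there are at most $(2e\Delta)^{n/\Delta}$
leaves.

Pairing these leaves with those of Lemma~\ref{lem:branch} partitions the
maximal independent sets into $2^{O(n\log\Delta/\Delta)}$ families.
Membership in a family is tested by checking some fixed bits, fewer than
$\Delta n$ edges, and $n$ sets of size at most $\Delta$. A balanced tree of
adders tests $|I|\le k$ with $O(n)$ gates. Thus the small sets in each
family are the inputs accepted by a circuit of size $L=O(\Delta n)$, for
which $\lambda=O(n/(\log n)^{1/4})$. We run the preprocessing of
Theorem~\ref{thm:list} for every family, discard the empty lists, and merge
the others using a heap. Each heap operation takes polynomial time.
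\end{proof}

Some such preprocessing is needed, by a standard reduction. Given a 3-CNF
formula with $k$ variables, form a triangle for each variable, two of whose
vertices stand for its literals, and add a vertex for each clause, adjacent
to the literals in that clause. Every maximal independent set meets every
triangle, so there is one of size at most $k$ exactly when the formula is
satisfiable. An algorithm that lists $N$ sets in time $p(n)+Nn^{O(1)}$
therefore decides 3-CNF formulas of size $s$ in time $p(O(s))+s^{O(1)}$.

\section{Chromatic Number}

We now compute $P(G,k)$ for $k=0,\ldots,n$. These values determine the
chromatic polynomial, and $\chi(G)$ is the least $k$ with $P(G,k)>0$. Fix
an integer $\tau$ with
$$2\log\log n\le\tau\le2(\log n)^{1/7},$$
and put $t=2^\tau$ and $L=n\tau^3$. Then $\log^2 n\le t=n^{o(1)}$, and
$\lambda=\Theta(n\tau^3/\sqrt{\log n})=o(n)$.

Choose any set $T$ of $t$ vertices, and let $W=V\setminus T$. A
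{\em partial $p$-coloring} is a map $\varphi:V\to\{0,\ldots,p\}$, where $0$
means uncolored. It is {\em proper} if each of its classes
$X_c=\varphi^{-1}(c)$, $1\le c\le p$, is independent. For $Y\subseteq W$,
let $u_{p,s}(Y)$ count the proper partial $p$-colorings that color all of
$T$, use all $p$ colors on $T$, and color exactly $s$ vertices of $W$, all
lying in $Y$. Let $i_s(Y)$ count the independent $s$-element subsets of
$Y$. Put
$$U_p(Y)=\sum_s u_{p,s}(Y)z^s,\qquad I(Y)=\sum_s i_s(Y)z^s.$$

Our algorithm, shown in Figure~\ref{fig:chrom}, evaluates the following
variant of the formula of~\cite{BHK09}. Koivisto~\cite{Koi09} saved time in
set partitioning by tying parts to fixed elements, and
Bj\"orklund~\cite{Bjo16} took a few elements out of the exponential sum for
the permanent by tabulation. Here the corresponding work is done by
Theorem~\ref{thm:batch}.

\begin{figure}[t]
\begin{tabbing}
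polynomial chromaticPolynomial (graph $G$) \\
\{ \quad \= \\
\> split $V$ into $T$, $W_1$, $W_2$ with $|T|=t$ and $|W_2|=m$; \\
\> build the instances of Lemma~\ref{lem:encode} for $p=1,\ldots,t$; \\
\> set $P[0],\ldots,P[n]$ to zero; \\
\> for (each $Y_1\subseteq W_1$) \\
\> \{ \quad \= \\
\> \> tabulate $u_{p,s}(Y_1\cup Y_2)$ and $i_s(Y_1\cup Y_2)$ for all $p$,
$s$, and $Y_2\subseteq W_2$; \\
\> \> add the corresponding terms of Lemma~\ref{lem:ie} to each $P[k]$; \\
\> \> discard the tables; \\
\> \} \\
\> return the polynomial interpolating $P[0],\ldots,P[n]$; \\
\}
\end{tabbing}
\caption{Computing the chromatic polynomial.}
\label{fig:chrom}
\end{figure}

\begin{lemma}\label{lem:ie}
Writing $[z^j]$ for the coefficient of $z^j$, we have
$$P(G,k)=\sum_{Y\subseteq W}(-1)^{|W\setminus Y|}
\sum_{p=1}^{\min(t,k)}\binom kp\,[z^{n-t}]\,U_p(Y)\,I(Y)^{k-p}.$$
\end{lemma}

\begin{proof}
There are $\binom kp$ ways to choose the $p$ colors appearing on $T$. The
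coefficient counts choices of classes for these colors, and of independent
sets for the other $k-p$ colors, whose parts in $W$ lie in $Y$ and have
total size $|W|$. In the alternating sum, a choice contributes one if it
covers $W$ and zero otherwise. Sets of total size $|W|$ that cover $W$
partition it, so the surviving choices are the proper colorings.
\end{proof}

It remains to express these counts by $L$-sparse instances.
Lemma~\ref{lem:branch} can reduce the degrees to $t^2$, but checking every
remaining edge would still make the total width $n$ times a power of $t$.
We can afford only a power of $\log t$. So we arrange the edges in levels,
in the spirit of Clarkson's sampling of constraints~\cite{Cla95}, such that
a set with no edge in the lower levels has few edges in the next. For
$0\le s\le n$ let
$$\delta(s)=s\log(en/s)+\log(4n),$$
where the first term is zero at $s=0$. This function is increasing and
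concave.

\begin{lemma}\label{lem:levels}
Let $E$ be a set of at most $nt^2$ edges on $V$, and let $J=8\tau$. In time
$2^{2n/3}n^{O(1)}$ and polynomial space we can find sets
$E_0\subseteq\cdots\subseteq E_J=E$ with $|E_0|\le n/t$ such that, for
$j\ge1$, any $X\subseteq V$ that spans no edge of $E_{j-1}$ spans at most
$3\delta(|X|)$ edges of $E_j$.
\end{lemma}

\begin{proof}
Divide $V$ evenly into $V_1,V_2,V_3$. Suppose $E_j$ has been found; we may
assume it is nonempty. Call $X$ {\em critical} if it is disjoint from some
$V_i$ and spans more than $\delta(|X|)$ edges of $E_j$. If we form
$E_{j-1}$ by keeping each edge of $E_j$ independently with probability
$1/2$, the expected number of critical sets spanning no kept edge is at
most
$$\sum_{s=1}^n\binom ns2^{-\delta(s)}\le\frac14.$$
So the number of such sets plus the ratio $|E_{j-1}|/|E_j|$ has expectation
at most $3/4$. Decide the edges one at a time without increasing its
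conditional expectation, which we compute by running through the
$O(2^{2n/3})$ sets disjoint from some $V_i$. At the end every critical set
spans a kept edge, and $|E_{j-1}|\le\frac34|E_j|$. Since
$(3/4)^{8\tau}\le t^{-3}$, we get $|E_0|\le n/t$.

If $X$ spans no edge of $E_{j-1}$, none of the three sets $X\setminus V_i$
is critical, so each spans at most $\delta(|X|)$ edges of $E_j$. Every edge
in $X$ lies in one of them.
\end{proof}

In the next proof, the encoding of a sparse subset by pairs of blocks is
taken from Koana, Kumabe, and Nederlof~\cite{KKN26}. We write a partial
coloring with $\tau+1$ bits per vertex.

\begin{lemma}\label{lem:encode}
For $1\le p\le t$, the indicator function of the proper partial
$p$-colorings is a sum of functions represented by $2^{O(\lambda)}$
$L$-sparse instances with entries in $\{0,\pm1\}$. These instances can be
constructed in time $2^{2n/3+o(n)}$ and space $2^{O(\lambda)}$.
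\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:branch} with $\Delta=t^2$, and apply
Lemma~\ref{lem:levels} to the edges of $G[C]$ for each resulting pair.
Choose one pair $(F_c,C_c)$ for each color $c$. The number of choices is
at most $(et^2)^{n/t}=2^{O(\lambda)}$. Say that $\varphi$ {\em fits} a
choice if $F_c\subseteq X_c\subseteq F_c\cup C_c$ for all $c$. Each proper
$\varphi$ fits exactly one choice, so it is enough to represent the
indicator of the proper $\varphi$ that fit a fixed choice.

A {\em conflict} is a pair $(uv,c)$ where $uv$ is an edge of $G[C_c]$. Its
{\em level} is the least $j$ for which $uv$ is in the set $E_j$ constructed
for $C_c$, and it is {\em violated} if $\varphi(u)=\varphi(v)=c$. Each
vertex is in fewer than $t^3$ conflicts. A fitting $\varphi$ is proper
exactly when it violates none. Let
$$D=\lceil 3t\,\delta(n/t)\rceil=O(n\tau),$$
and note that $D\ge n$. If $\varphi$ violates some conflict, then it
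violates at most $D$ conflicts at the lowest level where it violates any.
Indeed, level zero has at most $n$ conflicts altogether. At a higher level,
Lemma~\ref{lem:levels} bounds the number by $\sum_c3\delta(|X_c|)$, which
is at most $D$ because the classes are disjoint and $\delta$ is positive,
increasing, and concave.

Now consider $\sum_A(-1)^{|A|}$, taken over the sets $A$ of violated
conflicts having at most $D$ members at each level. If no conflict is
violated, this is one. Otherwise the sum factors over the levels, and at
the lowest violated level the limit $D$ excludes no subset, so that factor
is zero. For fitting $\varphi$, the sum is therefore the indicator that
$\varphi$ is proper.

To encode $A$, divide $V$ evenly into $\lceil n^{1/4}\rceil$ blocks. Group
the conflicts into $O(\tau\sqrt n)$ {\em cells} according to their level
and the blocks of their two endpoints. Make a separate instance for each
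possible list of the numbers $a_\sigma=|A\cap\sigma|$, one for each cell
$\sigma$, with sum at most $D$ at each level. There are
$2^{O(\tau\sqrt n\log n)}$ lists. The instance has the variables of
$\varphi$ and, for each cell, $\lceil\log\binom{|\sigma|}{a_\sigma}\rceil$
variables giving the index of $A\cap\sigma$ among the subsets of that size.
The product of these binomial coefficients is at most the number of sets of
at most $(J+1)D$ conflicts. There are at most $nt^3$ conflicts and
$D\ge n$, so the number of index variables is at most
$$O(\tau\sqrt n)+(J+1)D\log(et^3)=O(n\tau^3).$$

There is one constraint for each block. It reads the colors in the block
and the indices of the cells involving the block. It checks that these are
valid codes, that $\varphi$ fits on the block, and that for each selected
conflict $(uv,c)$ the endpoints lying in the block have color $c$. We
multiply one table by the sign $(-1)^{\sum_\sigma a_\sigma}$. Each variable
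is read at most twice, so the total width is $O(L)$. A cell $\sigma$ has at
most $|\sigma|$ index variables, so each constraint has width
$O(n^{3/4}t^3)=O(L^{0.9})$.
\end{proof}

\begin{theorem}\label{thm:chrom}
For any integer $\tau$ with $2\log\log n\le\tau\le2(\log n)^{1/7}$, the
chromatic polynomial and chromatic number of an $n$-vertex graph can be
computed in time $2^{n-2^\tau}n^{O(1)}$ and space
$2^{O(n\tau^3/\sqrt{\log n})}$. In particular, they can be computed in
$$\mbox{time }\ O\Bigl(2^{\,n-2^{(\log n)^{1/7}}}\Bigr)
\quad\mbox{and space }\ 2^{O(n/(\log n)^{1/14})}.$$
\end{theorem}

\begin{proof}
Let $m=\lceil\kappa\lambda\rceil=o(n)$, for a sufficiently large constant
$\kappa$, and divide $W$ into $W_1$ and $W_2$ with $|W_2|=m$. Construct and
store the instances of Lemma~\ref{lem:encode} for every $p\le t$. This is
done only once, in time $2^{2n/3+o(n)}$.

Fix $Y_1\subseteq W_1$, $p$, and $s$, and introduce $m$ variables
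describing a set $Y_2\subseteq W_2$. To each stored instance for $p$, add
one constraint of width $t(\tau+1)$ requiring that $T$ be fully colored and
use all $p$ colors. Add also the constraints of a circuit of size
$O(n\tau)$ which checks that exactly $s$ vertices of $W$ are colored and
that they lie in $Y_1\cup Y_2$. Leave only the variables of $Y_2$ open. The
instances remain $L$-sparse, and the functions they represent sum to
$u_{p,s}(Y_1\cup Y_2)$. We obtain $i_s(Y_1\cup Y_2)$ in the same way, taking
$p=1$ and requiring instead that $T$ be uncolored.

These counts are at most $(t+1)^n<2^{n^2}$. We apply
Theorem~\ref{thm:batch} modulo each of the first $n^2$ primes, and recover
the counts by Chinese remaindering. For one set $Y_1$, this gives
$U_p(Y_1\cup Y_2)$ and $I(Y_1\cup Y_2)$ for all $p$ and $Y_2$, in time and
space $2^mn^{O(1)}$. Each term of Lemma~\ref{lem:ie} then takes polynomial
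time. There are $2^{n-t-m}$ sets $Y_1$, and only the running totals and the
stored instances are kept from one to the next. The total time is
$2^{n-t}n^{O(1)}$ and the space is $2^{O(\lambda)}$.

For the last statement take $\tau=\lceil(\log n)^{1/7}\rceil+1$. Then
$t/2\ge2^{(\log n)^{1/7}}$, and the remaining saving of $2^{t/2}$ absorbs
the polynomial factor.
\end{proof}

\section{Finding a Coloring}

Since our tables are discarded as we go, we cannot trace a coloring back
through them. The usual self-reduction by adding edges serves instead, and
it does not change the number of vertices.

\begin{theorem}
An optimal coloring of $G$ can be found within the time and space bounds of
Theorem~\ref{thm:chrom}.
\end{theorem}

\begin{proof}
Compute $k=\chi(G)$. Consider each nonadjacent pair of vertices once, and
add it as an edge if the resulting graph is still $k$-colorable. Let $H$ be
the final graph, and fix a $k$-coloring of $H$. Any two vertices of
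different colors are adjacent in $H$, since otherwise this coloring shows
that their edge would have been added. So the color classes are the
connected components of the complement of $H$. We have made $O(n^2)$ calls
to the algorithm of Theorem~\ref{thm:chrom}, and this factor is absorbed as
before.
\end{proof}

\section{Conclusions}

We have shown that subexponentially many related counting problems can be
solved together in polynomial time each. This gives polynomial delay for
small maximal independent sets after subexponential preprocessing. It also
lets us count the colorings of any graph in subexponential space and in
time below $2^n$ by a superpolynomial factor.

The base of our running time for coloring is still two, and we have not
obtained time $O((2-\varepsilon)^n)$. Our saving is limited by the number
of color classes that fit in one sparse instance. Even total width
$O(n\log t)$ in Lemma~\ref{lem:encode}, the cost of writing down the
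colors, would allow only $t=2^{O(\sqrt{\log n})}$. Nor have we obtained time
$2^nn^{O(1)}$ in polynomial space, since a batch must be larger than the
cost of solving one of its members.

For the listing problem, our delay is polynomial rather than constant, so
Eppstein's algorithm remains faster on graphs that nearly attain his bound.
Can the $N$ small maximal independent sets of a graph be listed in time
$O(N)+2^{o(n)}$? It would also be of interest to bring the preprocessing
time of Theorem~\ref{thm:mis} down to $2^{O(n/\sqrt{\log n})}$, which
Theorem~\ref{thm:list} already gives for graphs with $O(n)$ edges.

\end{document}
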